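\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand\CalB{\mathcal B}
\newcommand\CalE{\mathcal E}
\newcommand\CalI{\mathcal I}
\newcommand\CalK{\mathcal K}
\newcommand\CalL{\mathcal L}
\newcommand\CalW{\mathcal W}
\newcommand\liea{\mathfrak a}
\newcommand\lieb{\mathfrak b}
\newcommand\liec{\mathfrak c}
\newcommand\lieg{\mathfrak g}
\newcommand\lieh{\mathfrak h}
\newcommand\liel{\mathfrak l}
\newcommand\lier{\mathfrak r}
\newcommand\lieX{\mathfrak X}
\newcommand\lieY{\mathfrak Y}
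\newcommand\bfp{\mathbf p}
\newcommand\bfq{\mathbf q}
\newcommand\R{\mathbf R}
\newcommand\diag{\mathrm{diag}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}
\newcommand\itm[1]{\par\smallskip\noindent{\bf[#1]}\ }
\newcommand\step[1]{\par\smallskip\noindent{\bf #1.}\ }
\newcommand\dfn[1]{{\bfseries\itshape #1}}

\begin{document}
\title[Integrable Extensions of Darboux Integrable Systems]{Integrable Extensions and Chains of B\"acklund Transformations for Darboux Integrable Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Fels proved that a maximally compatible integrable extension of a Darboux integrable system is locally a quotient by a subgroup of the Vessiot group. We remove the hypothesis of maximal compatibility and describe every integrable extension by a homomorphism of Vessiot algebras and two equivariant maps. This gives a numerical condition under which a B\"acklund transformation arises by symmetry reduction; an example shows that not all of them do. We then determine the smallest Vessiot algebra that can be reached from a given system by a chain of B\"acklund transformations of bounded fibre dimension.
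\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A B\"acklund transformation turns solutions of one system of partial differential equations into solutions of another through the integration of ordinary differential equations. For example, the equations
\begin{equation}\label{ex}
v_x=2u_x+(v-u)^3,\qquad v_y=u_y
\end{equation}
can be solved for $v$ when $u_{xy}=0$, and for $u$ when $v_{xy}=0$. In the language of exterior differential systems (EDS), a B\"acklund transformation is a diagram
\begin{equation}\label{BT}
(\CalI,M)\xleftarrow{\ \bfp\ }(\CalB,N)\xrightarrow{\ \bfp'\ }(\CalI',M')
\end{equation}
in which both maps are integrable extensions.

Anderson and Fels \cite[Theorem A]{AF} construct such diagrams as follows. If $\liel$ and $\liel'$ are finite dimensional symmetry algebras of an EDS $\CalK$, transverse to $\CalK$ and with a common subalgebra $\mathfrak m$, then
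\begin{equation}\label{SR}
\CalK/\liel\longleftarrow\CalK/\mathfrak m\longrightarrow\CalK/\liel'
\end{equation}
is a B\"acklund transformation. We say that \eqref{BT} \dfn{arises by symmetry reduction} if it is locally of this form.

Their main converse result concerns Darboux integrable systems. By \cite{AFV}, such a system is locally a quotient $\CalI=(\CalK_1+\CalK_2)/\lieg$ by the diagonal action of its Vessiot algebra $\lieg$. Theorems C and D of \cite{AF} state that a {\it maximally compatible} extension of $\CalI$ is locally $(\CalK_1+\CalK_2)/\lieh$, where $\lieh\subset\lieg$ is a subalgebra whose codimension is the fibre dimension. Two questions are left open in the introduction to \cite{AF}. Does every B\"acklund transformation between Darboux integrable systems arise by symmetry reduction? Can a solvable Vessiot algebra always be brought down to dimension one by a chain of real B\"acklund transformations with one-dimensional fibres?

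This paper has two aims:
\itm{i} to describe all integrable extensions of a Darboux integrable system, maximally compatible or not; and
\itm{ii} to answer both questions, the second for arbitrary Vessiot algebras and arbitrary bounds on the fibre dimension.
\smallskip

All results are local. In Theorems A and B we assume, as in \cite{AF}, that the extension has no first integrals and satisfies the usual constant rank conditions. This can be arranged by moving to a generic point and restricting to a leaf. B\"acklund transformations are assumed to respect the two singular systems, which is automatic for hyperbolic systems. Precise definitions are given in Section 2.

Our main theorem is proved in Section 4.

\begin{ThmA}
Let $\bfp\colon\CalE\to\CalI$ be an integrable extension, with fibre dimension $k$, of a Darboux integrable system $\CalI=(\CalK_1+\CalK_2)/\lieg$, and let $(\CalL_1+\CalL_2)/\lieh$ be the quotient representation of $\CalE$. Then $\bfp$ is induced by a unique Lie algebra homomorphism $\phi\colon\lieh\to\lieg$ and unique $\phi$-equivariant integrable extensions $\psi_a\colon\CalL_a\to\CalK_a$, $a=1,2$. Conversely, every such triple induces an integrable extension. The fibre dimension of $\psi_a$ is $\dim\ker\phi+e_a$ with $e_a\ge0$, and
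\begin{equation}\label{formula}
k=\dim\ker\phi+\codim\phi(\lieh)+e_1+e_2 .
\end{equation}
\end{ThmA}

The extension is maximally compatible exactly when $\ker\phi=0$ and $e_1=e_2=0$, and in that case Theorem A gives Theorems C and D of \cite{AF}. The homomorphism $\phi$ already appears in \cite[Section 7.1]{AF}. What is new is that, without any compatibility hypothesis, it extends to data which determine $\bfp$ and which satisfy \eqref{formula}.

An extension with $k=1$ is called \dfn{one-sided} if $e_1+e_2=1$. Such an extension adds a Darboux invariant to one singular system and none to the other. In Section 5 we prove the following.

\begin{ThmB}
Let \eqref{BT} be a B\"acklund transformation, with fibre dimensions $k$ and $k'$, between Darboux integrable systems with Vessiot algebras $\lieg$ and $\lieg'$.
\itm{i} If each of $\bfp$ and $\bfp'$ either is maximally compatible or adds no Darboux invariants, then \eqref{BT} arises by symmetry reduction.
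\itm{ii} We have $|\dim\lieg-\dim\lieg'|\le k+k'$. If equality holds, then \eqref{BT} arises by symmetry reduction.
\itm{iii} If $k=k'=1$ and neither projection is one-sided, then \eqref{BT} arises by symmetry reduction.
\itm{iv} The transformation \eqref{ex} does not arise by symmetry reduction.
\end{ThmB}

The first question therefore has a negative answer. Before this, the whole diagram \eqref{BT} had been shown to arise by symmetry reduction for transformations with $k=k'=1$ between the wave equation and a Monge--Amp\`ere equation which is not Monge integrable \cite{AF2}. After one prolongation this is the case $\dim\lieg=3$, $\dim\lieg'=1$ of part {\bf[ii]}. We do not give a criterion which decides the one-sided case.

Fix $k\ge1$. Call two systems \dfn{$k$-equivalent} if they are joined by a finite chain of B\"acklund transformations all of whose fibres have dimension at most $k$. The intermediate systems need not be Darboux integrable. Among the subalgebras of $\lieg$ that can be reached by repeatedly passing to a subalgebra of codimension at most $k$ there is a smallest one, $\lier_k(\lieg)$. We call its quotient by its centre the \dfn{$k$-core} $\liec_k(\lieg)$. The next theorem is proved in Section 6.

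\begin{ThmC}
Let $\CalI$ be Darboux integrable with Vessiot algebra $\lieg$.
\itm{i} Every Darboux integrable system which is $k$-equivalent to $\CalI$ has a Vessiot algebra with $k$-core isomorphic to $\liec_k(\lieg)$.
\itm{ii} $\CalI$ is $k$-equivalent to a Darboux integrable system with Vessiot algebra $\liec_k(\lieg)$. Hence $\liec_k(\lieg)$ is the unique Vessiot algebra of least dimension in the class of $\CalI$.
\itm{iii} $\liec_k(\lieg)=0$ if and only if every simple ideal of a Levi factor of $\lieg$ has a proper subalgebra of codimension at most $k$. For $k=1$ this means that the Levi factor is a sum, possibly empty, of copies of $\mathfrak{sl}(2,\R)$.
\itm{iv} If $\lieg\ne0$ is solvable, then a chain of B\"acklund transformations, each with two transverse one-dimensional fibres, joins $\CalI$ to a system with one-dimensional Vessiot algebra.
\end{ThmC}

Part {\bf[iv]} answers the second question affirmatively, and parts {\bf[i]}--{\bf[iii]} say what happens when $\lieg$ is not solvable. Section 7 specializes to hyperbolic systems.

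\begin{ThmD}
{\bf[i]} Let $\CalI$ in \eqref{BT} be hyperbolic and Darboux integrable, let $\bfp'$ be surjective with fibre dimension $k'$, and let $\CalI'$ be bracket generating. Then the $k'$-th prolongation of $\CalI'$ is Darboux integrable on an open dense set.
\itm{ii} Suppose that some prolongation of a second order scalar hyperbolic equation in the plane is Darboux integrable, with Vessiot algebra $\lieg$. Near a generic point, this prolongation is $k$-equivalent to the wave equation if and only if $\liec_k(\lieg)=0$.
\end{ThmD}

Clelland and Ivey \cite{CI} proved {\bf[i]} for normal transformations with one-dimensional fibres between the wave equation and a Monge--Amp\`ere system. They also discuss a classical theorem of Darboux and Goursat which treats transformations to the wave equation without a bound on the order. Startsev \cite{St} recently proved that two particular kinds of transformations of equations $u_{xy}=F$ preserve Darboux integrability.

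For the one-step existence problem behind {\bf[ii]} see \cite{CI,AF3}. In {\bf[ii]} the intermediate systems are hyperbolic EDS and need not be scalar equations. As an illustration, the equation
\begin{equation}\label{so3}
u_{xy}=\frac{\sqrt{1-u_x^2}\,\sqrt{1-u_y^2}}{\sin u}
\end{equation}
has Vessiot algebra $\mathfrak{so}(3)$, and Anderson and Fels \cite{AF,AF2} showed that no single real transformation with one-dimensional fibres links it to the wave equation. Since $\liec_1(\mathfrak{so}(3))=\mathfrak{so}(3)$ and $\liec_2(\mathfrak{so}(3))=0$, no finite chain of such transformations does so either, while a chain with fibres of dimension at most two exists.

\section{Preliminaries}

All objects are real and smooth, and every EDS has constant rank and contains no nonzero functions. We work with germs at a base point, so leaf spaces of involutive distributions are manifolds.

\subsection{Distributions}
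For a distribution $C$ let $\Lie(C)$ be the pointwise span of the sections of $C$ and their iterated brackets. Its rank is locally constant on an open dense set, and there it is involutive.

\begin{Lemma}\label{desc}
Let $C,C'$ be distributions on $M$ with $[C,C']\subset C+C'$, and suppose that $F=\Lie(C)$ and $F+C'$ have constant rank. Then $F+C'$ is the preimage of a distribution on $M/F$. In particular it is involutive if $\rank(F+C')\le\rank F+1$.
\end{Lemma}

\begin{proof}
The sections $Z$ of $F$ with $[Z,F+C']\subset F+C'$ form a Lie algebra and a module over the smooth functions. They include the sections of $C$, hence all sections of $F$.
\end{proof}

If a Lie algebra $\mathfrak Z$ of vector fields spans $TP$, then compositions of its flows carry the base point to every nearby point. This has two standard consequences.

\step{T1} A vector field commuting with $\mathfrak Z$ is determined by its value at one point. If that value lies in a distribution preserved by the flows of $\mathfrak Z$, then the field is a section of that distribution.

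\step{T2} Two maps $P\to Q$ coincide if they agree at one point and relate each generator of $\mathfrak Z$ to the same vector field on $Q$.

\subsection{Integrable Extensions and Reductions}
For an EDS $\CalI$ on $M$ with bundle of 1-forms $I^1$, put $D=D(\CalI)=\ann(I^1)$. Let $\CalI|_D\subset\Lambda^*D^*$ be the bundle of restrictions of forms in $\CalI$. A form belongs to $\CalI$ exactly when its restriction lies in $\CalI|_D$. We call $\CalI$ \dfn{bracket generating} if $\Lie(D)=TM$. Where $\Lie(D)$ has constant rank, this is the condition $(I^1)^\infty=0$ of \cite{AF}.

A submersion $\bfp\colon(\CalE,N)\to(\CalI,M)$ is an \dfn{integrable extension} \cite{BG} if $\CalE$ is algebraically generated by $\bfp^*\CalI$ and the sections of a bundle $J$ with $T^*N=J\oplus\bfp^*T^*M$.

\begin{Lemma}\label{IE}
A submersion $\bfp$ is an integrable extension if and only if at each point $\bfp_*$ restricts to an isomorphism $D(\CalE)\to D(\CalI)$ which identifies $\CalE|_D$ with $\CalI|_D$.
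\end{Lemma}

\begin{proof}
Given $J$, the map $\bfp_*$ is an isomorphism on $\ann(J)$ and $E^1=J\oplus\bfp^*I^1$, from which the condition follows. Conversely, the condition implies $\bfp^*I^1\subset E^1$, and any complement to $\bfp^*I^1$ in $E^1$ serves as $J$.
\end{proof}

The following properties are read off from Lemma \ref{IE}.

\step{E1} Composites and direct sums of integrable extensions are integrable extensions. If $\bfq$ and $\bfp\circ\bfq$ are integrable extensions, then so is $\bfp$.

\step{E2} Let $N\to M$ and $Z\to M$ be integrable extensions, and give $Z\times_MN$ the EDS generated by the two pullbacks. Then $Z\times_MN\to Z$ is an integrable extension with the same fibre dimension as $N\to M$, and likewise with $Z$ and $N$ interchanged.

\step{E3} Each section of $D(\CalI)$ has a unique $\bfp$-related lift to $D(\CalE)$. Hence the lift $\tilde C$ of a distribution $C\subset D(\CalI)$ satisfies
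\begin{equation}\label{lift}
\bfp_*\Lie(\tilde C)=\Lie(C).
\end{equation}
In particular, where $\Lie(D(\CalE))$ and $\Lie(D(\CalI))$ have constant rank, $\bfp$ restricts to an integrable extension between their leaves. The restricted systems are bracket generating, and the fibre dimension does not increase.

\step{E4} If a symmetry algebra $\lieg$ of $(\CalK,P)$ has orbits of constant dimension which meet $D(\CalK)$ only in zero, then $\CalK\to\CalK/\lieg$ is an integrable extension \cite[Theorem 2.1]{AF}.

\subsection{Darboux Integrable Systems}
An EDS $\CalI$ is \dfn{decomposable} if it comes with a splitting $D=D_1\oplus D_2$ such that $\CalI|_D$ is generated by nonzero bundles $\Omega_a\subset\Lambda^2D_a^*$. The singular Pfaffian systems of \cite{AF} are the annihilators of $D_1$ and $D_2$. Since $d\theta(D_1,D_2)=0$ for every 1-form $\theta\in\CalI$, we have
\begin{equation}\label{D12}
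[D_1,D_2]\subset D .
\end{equation}
Put $F_a=\Lie(D_a)$. A point is \dfn{regular} if $F_1$, $F_2$ and $\Lie(D)$ have constant rank near it. The regular points form an open dense set.

\begin{Definition}
A decomposable system is \dfn{Darboux integrable} if its points are regular and
\[
F_1\cap D_2=0,\qquad F_2\cap D_1=0,\qquad F_1+F_2=TM .
\]
The \dfn{Darboux invariants} are the first integrals of $F_1$ and of $F_2$. We write $r_1=\corank F_2$ and $r_2=\corank F_1$ for their numbers.
\end{Definition}

This is the dual form of \cite[Definition 4.3]{AF}.

An integrable extension of a decomposable system is always given the lifted splitting. In a B\"acklund transformation between decomposable systems we require that the two lifted splittings agree.

A decomposable system is \dfn{hyperbolic} \cite{BGH} if $\rank D_1=\rank D_2=2$. In this case $\Omega_1$ and $\Omega_2$ are the only lines of decomposable forms in $\Omega_1\oplus\Omega_2$, so the splitting is unique up to order. By Lemma \ref{IE}, every system in a chain of B\"acklund transformations starting from a hyperbolic system is then hyperbolic, and the requirement on splittings holds automatically.

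\begin{Definition}
A \dfn{$\lieg$-system} is a bracket generating EDS $(\CalK,P)$, with $\CalK|_D$ generated by a nonzero bundle of 2-forms, together with an action of the Lie algebra $\lieg$ by symmetries such that $\lieg\to T_xP/D_x$ is injective for all $x$.
\end{Definition}

A $\lieg$-system is an $\lieh$-system for every subalgebra $\lieh$. If $\liea$ is an ideal, then $\CalK/\liea$ is a $\lieg/\liea$-system. For two $\lieg$-systems, $(\CalK_1+\CalK_2)/\lieg$ denotes the quotient of their direct sum by the diagonal action.

\section{The Quotient Representation}

The results of this section are due in substance to Anderson, Fels and Vassiliou \cite{AFV}; see also \cite[Theorems 6.1 and 8.1]{AF}. The use of commuting frames and reciprocal Lie algebras goes back to Vessiot and was developed by Vassiliou \cite{Va} and Eendebak \cite{Ee}. We include proofs because Section 4 needs a characterization of each ingredient that passes through integrable extensions.

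\subsection{Commuting Frames}

\begin{Lemma}\label{frames}
Let $\CalI$ be decomposable, and suppose $F_1\cap D_2=F_2\cap D_1=0$ near a regular point. Then there are frames $X_i$ of $D_1$ and $Y_j$ of $D_2$ with $[X_i,Y_j]=0$. Any such frames have the following properties, and also those obtained by interchanging the indices $1$ and $2$.
\itm{i} The Lie algebras $\lieX$ and $\lieY$ generated by the $X_i$ and by the $Y_j$ commute and span $F_1$ and $F_2$. Consequently $\Lie(D)=F_1+F_2$.
\itm{ii} The $X_i$ are projectable to $M/F_2$.
\itm{iii} The bundle $\Omega_1$, written in the frame $X_i$, is constant along the leaves of $F_2$.
\end{Lemma}

\begin{proof}
By \eqref{D12} and Lemma \ref{desc}, $D_1$ projects isomorphically onto a distribution on $M/F_2$. Lift a frame of that distribution to obtain the $X_i$, and construct the $Y_j$ in the same way. Then $[X_i,Y_j]$ projects to zero on both $M/F_1$ and $M/F_2$, and it lies in $D$. Since $D\cap F_1\cap F_2=D_1\cap F_2=0$, it vanishes.

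Parts {\bf[i]} and {\bf[ii]} follow from the Jacobi identity. For {\bf[iii]}, extend a section of $\Omega_1$ to a 2-form $\omega\in\CalI$ whose kernel contains $D_2$. Then
\[
d\omega(Y_j,X_i,X_l)=Y_j\bigl(\omega(X_i,X_l)\bigr).
\]
The restriction of $d\omega$ to $D$ lies in $D^*\wedge(\Omega_1\oplus\Omega_2)$, so the left side, as a form in $X_i,X_l$, belongs to $\Omega_1$. Thus the map to a Grassmannian defined by $\Omega_1$ is annihilated by every $Y_j$, and hence by $F_2$.
\end{proof}

\subsection{The Vessiot Algebra}

\begin{Theorem}\label{rep}
Let $(\CalI,M)$ be Darboux integrable and let $x_0\in M$. Let $M_a$ be the leaf of $F_a$ through $x_0$, let $\CalK_a$ be the pullback of $\CalI$ to $M_a$, and put $\lieg=(F_1\cap F_2)_{x_0}$.
\itm{i} For $v\in\lieg$ there is a unique vector field $\xi_v$ on $M_1$ which is tangent to $F_2$, preserves $D_1$ and has value $v$ at $x_0$. There is a unique vector field $\eta_v$ on $M_2$ which is tangent to $F_1$, preserves $D_2$ and has value $-v$ at $x_0$.
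\itm{ii} There is a unique map $\Sigma\colon M_1\times M_2\to M$ with $\Sigma(x_0,x_0)=x_0$ such that, for any commuting frames,
\begin{equation}\label{Sigma}
\Sigma_*(X_i,0)=X_i,\qquad\Sigma_*(0,Y_j)=Y_j .
\end{equation}
It restricts to the inclusions on $M_1\times\{x_0\}$ and $\{x_0\}\times M_2$.
\itm{iii} With the bracket $[v,w]=[\xi_v,\xi_w](x_0)$, the fields $\xi_v$ and $\eta_v$ make $\CalK_1$ and $\CalK_2$ into $\lieg$-systems, and $\Sigma$ identifies $\CalI$ with $(\CalK_1+\CalK_2)/\lieg$.
\end{Theorem}

\begin{proof}
\step{Step 1}
Choose $Y\in\lieY$ with $Y(x_0)=v$. The flows of $\lieX$ preserve $Y$ and $F_1$ and are transitive on $M_1$. Hence $Y$ is tangent to $M_1$, and
\begin{equation}\label{xi}
\xi_v=Y|_{M_1}
\end{equation}
has the required properties.

Now let $\xi$ be any field on $M_1$ which is tangent to $F_2$ and preserves $D_1$. By Lemma \ref{frames}{\bf[ii]}, $[\xi,X_i]\in D_1\cap F_2=0$. So $\xi$ commutes with $\lieX$, and by T1 it is determined by $\xi(x_0)$. Such fields form a Lie algebra, so $[\xi_v,\xi_w]=\xi_{[v,w]}$. The same argument produces $\eta_v=X|_{M_2}$, where $X\in\lieX$ and $X(x_0)=-v$. This proves {\bf[i]}.

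\step{Step 2}
Choose $Z_1,\dots,Z_m\in\lieX$ forming a basis of $F_1$ at $x_0$, and put $g_s=\exp(s_1Z_1)\circ\dots\circ\exp(s_mZ_m)$. Define $h_t$ from $\lieY$ in the same way. Then $s\mapsto g_sx_0$ and $t\mapsto h_tx_0$ are charts for $M_1$ and $M_2$. Set
\[
\Sigma(g_sx_0,h_tx_0)=g_sh_tx_0=h_tg_sx_0 .
\]
For fixed $t$ this is the restriction of $h_t$ to $M_1$, and $h_t$ preserves each $X_i$. For fixed $s$ it is the restriction of $g_s$ to $M_2$. This gives \eqref{Sigma}, and uniqueness follows from T2.

The point $\Sigma(m_1,m_2)$ lies on the $F_2$-leaf through $m_1$. By Lemma \ref{frames}{\bf[ii]}, another commuting frame for $D_1$ differs from the $X_i$ by a matrix of first integrals of $F_2$, so it also satisfies \eqref{Sigma}. The same applies to $D_2$. This proves {\bf[ii]}.

\step{Step 3}
We have $D(\CalK_a)=D\cap F_a=D_a$, and $\CalK_a|_{D_a}$ is generated by $\Omega_a$. The map $\Sigma$ is a submersion because $F_1+F_2=TM$. By \eqref{Sigma} and Lemmas \ref{frames}{\bf[iii]} and \ref{IE}, it is an integrable extension $\CalK_1+\CalK_2\to\CalI$.

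The field $(\xi_v,\eta_v)$ commutes with $\lieX\oplus\lieY$ and lies in $\ker\Sigma_*$ at the base point. By T1 it lies in $\ker\Sigma_*$ everywhere, and these fields span $\ker\Sigma_*$ by a dimension count. The bracket of two of them is again in $\ker\Sigma_*$. Therefore $[\eta_v,\eta_w](x_0)=-[v,w]$, that is, $[\eta_v,\eta_w]=\eta_{[v,w]}$.

Finally, $\xi_v$ commutes with the $X_i$ and is tangent to $F_2$, so it preserves $\CalK_1$ by Lemma \ref{frames}{\bf[iii]}. If $v\neq0$, then $\xi_v$ vanishes nowhere, and it is nowhere in $D_1$ since $F_2\cap D_1=0$. The same holds for $\eta_v$ and $\CalK_2$.
\end{proof}

\begin{Theorem}\label{conv}
If $(\CalK_1,M_1)$ and $(\CalK_2,M_2)$ are $\lieg$-systems, then $(\CalK_1+\CalK_2)/\lieg$ is Darboux integrable, with $r_a=\dim M_a-\dim\lieg$. At any point, Theorem \ref{rep} returns the germs of $\CalK_1$ and $\CalK_2$, the algebra $\lieg$ and the quotient map.
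\end{Theorem}

\begin{proof}
Let $\bfq$ be the quotient map and let $\xi_v,\eta_v$ be the generators of the two actions. The splitting of $D(\CalK_1+\CalK_2)$ descends. By \eqref{lift}, $F_1=\bfq_*(TM_1\oplus0)$ and $F_2=\bfq_*(0\oplus TM_2)$. These span the tangent bundle, and by freeness they have ranks $\dim M_1$ and $\dim M_2$.

If $\bfq_*(w_1,0)=\bfq_*(0,w_2)$, then $(w_1,-w_2)=(\xi_v,\eta_v)$ for some $v$. When $w_1\in D(\CalK_1)$ or $w_2\in D(\CalK_2)$, transversality forces $v=0$. Hence $F_2\cap D_1=F_1\cap D_2=0$.

The same calculation shows that $F_1\cap F_2$ consists of the vectors $\bfq_*(\xi_v,0)=-\bfq_*(0,\eta_v)$. So $\xi_v$ and $\eta_v$ have the properties in Theorem \ref{rep}{\bf[i]}. Invariant frames of $D(\CalK_1)$ and $D(\CalK_2)$ project to commuting frames, so $\bfq=\Sigma$.
\end{proof}

In particular the isomorphism class of $\lieg$ is locally independent of $x_0$ and of the order of $D_1,D_2$. By \cite[Section 7.3]{AF}, $\lieg$ is the \dfn{Vessiot algebra} of $\CalI$.

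\section{The Classification of Integrable Extensions}

In this section we prove Theorem A. Let $\CalL_1,\CalL_2$ be $\lieh$-systems on $N_1,N_2$ and let $\CalK_1,\CalK_2$ be $\lieg$-systems on $M_1,M_2$. A \dfn{morphism} $(\phi,\psi_1,\psi_2)$ consists of a homomorphism $\phi\colon\lieh\to\lieg$ and integrable extensions $\psi_a\colon\CalL_a\to\CalK_a$ which relate the generator of each $v\in\lieh$ to the generator of $\phi(v)$.

\subsection{Extensions and Morphisms}

\begin{Theorem}\label{main}
{\bf[i]} Let $\bfp\colon(\CalE,N)\to(\CalI,M)$ be an integrable extension of a Darboux integrable system, and suppose that $\CalE$ is bracket generating near a regular point $x$. Then $\CalE$ is Darboux integrable near $x$. There is a unique morphism between the quotient representations at $x$ and $\bfp(x)$ for which the following diagram commutes:
\begin{equation}\label{square}
\begin{CD}
(\CalL_1+\CalL_2,\ N_1\times N_2)@>{\psi_1\times\psi_2}>>(\CalK_1+\CalK_2,\ M_1\times M_2)\\
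@V{\Sigma_N}VV @VV{\Sigma_M}V\\
(\CalE,N)@>{\bfp}>>(\CalI,M).
\end{CD}
\end{equation}
\itm{ii} Every morphism induces a unique integrable extension $\bfp\colon(\CalL_1+\CalL_2)/\lieh\to(\CalK_1+\CalK_2)/\lieg$ for which \eqref{square} commutes.
\end{Theorem}

\begin{proof}
Denote objects on $N$ by tildes. By \eqref{lift}, $\bfp_*$ maps $\tilde F_1\cap\tilde D_2$ into $F_1\cap D_2=0$. Since $\bfp_*$ is injective on $\tilde D$, this intersection is zero, and so is $\tilde F_2\cap\tilde D_1$. Lemma \ref{frames}{\bf[i]} then gives $\tilde F_1+\tilde F_2=TN$. So $\CalE$ is Darboux integrable, as in \cite[Theorem 5.1]{AF}.

Lift commuting frames on $M$ to $\tilde X_i,\tilde Y_j$. The bracket $[\tilde X_i,\tilde Y_j]$ lies in $\tilde D$ by \eqref{D12} and projects to zero, so the lifted frames commute. Define
\[
\psi_a=\bfp|_{N_a},\qquad\phi=\bfp_*|_{(\tilde F_1\cap\tilde F_2)_x}.
\]
By \eqref{lift}, $\psi_a$ is a submersion to $M_a$ and $\phi$ takes values in $\lieg$. By Lemma \ref{IE}, $\psi_a$ is an integrable extension $\CalL_a\to\CalK_a$.

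Let $v\in\lieh$, and choose $\tilde Y$ in the Lie algebra generated by the $\tilde Y_j$ with $\tilde Y(x)=v$. The same combination of brackets of the $Y_j$ is a field $Y\in\lieY$ which is $\bfp$-related to $\tilde Y$, so $Y(\bfp(x))=\phi(v)$. By \eqref{xi}, $\psi_1$ relates $\xi_v$ to $\xi_{\phi(v)}$. In the same way $\psi_2$ relates $\eta_v$ to $\eta_{\phi(v)}$. Taking brackets and evaluating at $x$ shows that $\phi$ is a homomorphism.

The two composites in \eqref{square} agree at the base point. Both relate $(\tilde X_i,0)$ to $X_i$ and $(0,\tilde Y_j)$ to $Y_j$, so they coincide by T2. For uniqueness, restricting \eqref{square} to $N_a$ forces $\psi_a=\bfp|_{N_a}$, and equivariance at $x$ then forces $\phi$.

For {\bf[ii]}, $\psi_1\times\psi_2$ maps diagonal $\lieh$-orbits into diagonal $\lieg$-orbits, and so induces $\bfp$. This is an integrable extension by E1 and E4.
\end{proof}

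\subsection{The Fibre Dimension and the Canonical Factorization}

For an extension as in Theorem \ref{main}, put $\liea=\ker\phi$, $\lieb=\phi(\lieh)$ and
\[
n=\dim\liea,\qquad c=\dim\lieg-\dim\lieb,\qquad e_a=\dim N_a-\dim M_a-n .
\]

\begin{Theorem}\label{count}
{\bf[i]} We have $e_a\ge0$, and the fibre dimension of $\bfp$ is $k=n+c+e_1+e_2$.
\itm{ii} The numbers of Darboux invariants satisfy $r_a(\CalE)-r_a(\CalI)=c+e_a$.
\itm{iii} The extension factors as
\[
(\CalL_1+\CalL_2)/\lieh\to(\CalL_1/\liea+\CalL_2/\liea)/\lieb\to(\CalK_1+\CalK_2)/\lieb\to(\CalK_1+\CalK_2)/\lieg .
\]
All four systems are Darboux integrable, and the three maps are integrable extensions with fibre dimensions $n$, $e_1+e_2$ and $c$.
\end{Theorem}

\begin{proof}
The ideal $\liea$ acts freely on $N_a$ and is tangent to the fibres of $\psi_a$, so $e_a\ge0$. Since $\dim\lieh-\dim\lieg=n-c$,
\[
k=(n+e_1)+(n+e_2)-(n-c),\qquad r_a(\CalE)-r_a(\CalI)=(n+e_a)-(n-c).
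\]
This proves {\bf[i]} and {\bf[ii]}.

By E1, $\psi_a$ induces a $\lieb$-equivariant integrable extension $\CalL_a/\liea\to\CalK_a$. Thus $(\phi,\psi_1,\psi_2)$ is a composite of three morphisms, with homomorphisms $\lieh\to\lieb=\lieb\subset\lieg$. Part {\bf[iii]} follows from Theorems \ref{conv} and \ref{main}{\bf[ii]} and from {\bf[i]}.
\end{proof}

This completes the proof of Theorem A.

By \cite[Theorem 5.3]{AF}, $\bfp$ is maximally compatible if and only if $\ker\bfp_*\cap\tilde F_a=0$ and $r_a(\CalE)-r_a(\CalI)=k$ for $a=1,2$. The first condition says that both $\psi_a$ are local diffeomorphisms, that is, $n=e_1=e_2=0$, and the second then follows from Theorem \ref{count}. So maximal compatibility is the case in which only the last arrow of the factorization is present.

\begin{Corollary}\label{three}
An integrable extension with one-dimensional fibres is of exactly one of three kinds.
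\itm{i} $c=1$: it is maximally compatible, and $\lieh$ has codimension one in $\lieg$.
\itm{ii} $n=1$: it adds no Darboux invariants, and $\lieg$ is the quotient of $\lieh$ by a one-dimensional ideal.
\itm{iii} $e_1+e_2=1$: it is one-sided, and $\phi$ is an isomorphism.
\end{Corollary}

\section{B\"acklund Transformations and Symmetry Reduction}

\subsection{Transformations which Arise by Symmetry Reduction}

\begin{proof}[Proof of Theorem B, parts {\bf[i]}--{\bf[iii]}]
The quotient representation $\CalB=(\CalL_1+\CalL_2)/\lieh$ depends only on $\CalB$ and its splitting. Theorem \ref{main} therefore describes both projections by morphisms defined on the same $\CalL_1,\CalL_2,\lieh$. We show that \eqref{BT} has the form \eqref{SR} with $\CalK=\CalL_1+\CalL_2$ and $\mathfrak m=\lieh_\diag$.

Suppose $\bfp$ is maximally compatible. Then the $\psi_a$ are local diffeomorphisms, and we use them to transfer the actions of $\lieg$ to $N_a$. The algebra $\liel=\lieg_\diag$ contains $\lieh_\diag$, and $\CalI=\CalK/\liel$.

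Suppose $\bfp$ adds no Darboux invariants. Then $c=e_1=e_2=0$ by Theorem \ref{count}{\bf[ii]}, so $\CalK_a=\CalL_a/\liea$ and $\lieg=\lieh/\liea$. Hence $\CalI=\CalK/\liel$ for
\[
\liel=\{(v,w)\in\lieh\oplus\lieh\mid v-w\in\liea\}\supset\lieh_\diag .
\]

In both cases $\liel$ acts freely and transversely, and $\bfp$ is the orbit projection by \eqref{square}. The same argument applied to $\bfp'$ gives $\liel'$. This proves {\bf[i]}.

For {\bf[ii]} we may assume $\dim\lieg\ge\dim\lieg'$. Marking the numbers attached to $\bfp'$ by primes, we find
\[
\dim\lieg-\dim\lieg'=(c-n)-(c'-n')\le c+n'\le k+k' .
\]
Equality forces $c=k$ and $n'=k'$. Then $\bfp$ is maximally compatible and $\bfp'$ adds no invariants, so {\bf[i]} applies. Part {\bf[iii]} follows from {\bf[i]} and Corollary \ref{three}.
\end{proof}

\subsection{A Transformation which Does Not}

The wave equation is represented by the hyperbolic system
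\[
\CalW=\langle\,du-u_x\,dx-u_y\,dy,\ dx\wedge du_x,\ dy\wedge du_y\,\rangle ,
\]
which is Darboux integrable with one-dimensional Vessiot algebra.

\begin{proof}[Proof of Theorem B, part {\bf[iv]}]
Put $w=v-u$. The transformation \eqref{ex} is the system $\CalB$ generated by $\CalW$ and $dw-(u_x+w^3)\,dx$. The map $\bfp$ forgets $w$, and $\bfp'$ is given by $v=u+w$ and \eqref{ex}. Since $dx\wedge dv_x\equiv2\,dx\wedge du_x$ modulo the 1-forms of $\CalB$, both maps are integrable extensions of $\CalW$. The distribution $D_1(\CalB)$ is spanned by
\[
X_1=\partial_x+u_x\partial_u+(u_x+w^3)\partial_w,\qquad X_2=\partial_{u_x}.
\]
We compute
\[
Z=[X_2,X_1]=\partial_u+\partial_w,\qquad W=[Z,X_1]=3w^2\partial_w,\qquad[Z,[Z,W]]=6\,\partial_w .
\]
So $\CalB$ is bracket generating and all of its points are regular.

For $m\ge1$ let $W_m=(\operatorname{ad}W)^mX_1$. Because $[W,w^j\partial_w]=3(j-2)w^{j+1}\partial_w$, the field $W_m$ is $\partial_w$ times a polynomial in $w$ of degree $m+3$ with constant leading coefficient. The $W_m$ are therefore linearly independent on every open subset of every fibre of $\bfp$.

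Suppose that on some open set $\bfp$ were an orbit projection $\CalK/\mathfrak m\to\CalK/\liel$ as in \eqref{SR}. The lifts of $X_1,X_2$ to $D(\CalK)$ are also the lifts of vector fields on $M$, so they commute with $\liel$. Let $\hat W_m$ be formed from these lifts by the same brackets as $W_m$. It commutes with $\liel$ and projects to zero on $M$, so it is tangent to the orbits of $\liel$.

By T1, the restrictions of the $\hat W_m$ to one orbit $O$ span a space of dimension at most $\dim O$. But $O$ submerses onto an open subset of a fibre of $\bfp$, and relates $\hat W_m$ to $W_m$. This is a contradiction.
\end{proof}

Prolongation does not remove the obstruction. On each prolongation, $\partial_{u_x}$ is an iterated bracket of the prolonged $X_1$ and the derivative with respect to the highest order $x$-derivative of $u$. The fields $Z$, $W$ and $W_m$ are unchanged.

\section{Chains of B\"acklund Transformations}

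\subsection{The Core of a Lie Algebra}
Fix $k\ge1$. A subalgebra $\lieb\subset\lieg$ is \dfn{accessible} if there is a chain of subalgebras $\lieg=\lieg_0\supset\lieg_1\supset\dots\supset\lieg_s=\lieb$ with successive codimensions at most $k$. Under a homomorphism, the preimage of an accessible subalgebra is accessible. Applying this to an inclusion shows that the intersection of two accessible subalgebras is accessible. So there is a smallest one, $\lier_k(\lieg)$.

The algebra $\lier_k(\lieg)$ is invariant under all automorphisms of $\lieg$, hence an ideal. It has no proper subalgebra of codimension at most $k$. It is therefore perfect, since a hyperplane containing the derived algebra is a subalgebra.

\begin{Lemma}\label{core}
Let $\phi\colon\lieh\to\lieg$ be a homomorphism with $\dim\ker\phi\le k$ and $\codim\phi(\lieh)\le k$. Then $\phi$ induces an isomorphism $\liec_k(\lieh)\to\liec_k(\lieg)$.
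\end{Lemma}

\begin{proof}
Put $\lier=\lier_k(\lieh)$. The preimage of $\lier_k(\lieg)$ is accessible, so $\phi(\lier)\subset\lier_k(\lieg)$. The image of a chain from $\lieh$ to $\lier$, preceded by $\lieg\supset\phi(\lieh)$, shows that $\phi(\lier)$ is accessible. Hence $\phi(\lier)=\lier_k(\lieg)$, and $\phi$ maps the centre of $\lier$ into the centre of $\lier_k(\lieg)$.

Conversely, let $z\in\lier$ have central image. Then $[z,\lier]\subset\ker\phi$, so the centralizer of $z$ in $\lier$ is a subalgebra of codimension at most $k$. It must be all of $\lier$. Thus the centre of $\lier$ is the full preimage of the centre of $\lier_k(\lieg)$.
\end{proof}

\begin{proof}[Proof of Theorem C, part {\bf[iii]}]
Since $\lier_k(\lieg)$ is perfect, $\liec_k(\lieg)=0$ if and only if $\lier_k(\lieg)=0$. Let $\bar\lieg$ be the quotient of $\lieg$ by its radical.

If a simple ideal $\mathfrak s$ of $\bar\lieg$ has no proper subalgebra of codimension at most $k$, then the image of $\lier_k(\lieg)$ in $\mathfrak s$, being accessible, is all of $\mathfrak s$. So $\lier_k(\lieg)\ne0$.

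Conversely, if the perfect ideal $\lier_k(\lieg)$ is nonzero, then its image in $\bar\lieg$ is a nonzero ideal. Hence it maps onto some simple ideal $\mathfrak s$. A proper subalgebra of $\mathfrak s$ of codimension at most $k$ would pull back to one of $\lier_k(\lieg)$, which is impossible.

The last assertion is Lie's theorem that $\mathfrak{sl}(2,\R)$ is the only real simple Lie algebra with a subalgebra of codimension one; see \cite{Ho}.
\end{proof}

\subsection{Invariance and Realization of the Core}

\begin{proof}[Proof of Theorem C, part {\bf[i]}]
A chain is a sequence of decomposable systems $\CalI_0=\CalI,\CalI_1,\dots,\CalI_s$ in which consecutive terms are related, in one direction or the other, by an integrable extension with fibre dimension at most $k$. Assume $\CalI_s$ is Darboux integrable. By a {\it tower} we mean a sequence of such extensions all pointing in the same direction.

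\step{Step 1}
We show by induction on $j$ that some system $\CalE$ admits towers down to both $\CalI_0$ and $\CalI_j$. For $j=0$ take $\CalE=\CalI_0$. If the next map is $\CalI_j\to\CalI_{j+1}$, append it to the second tower.

If the next map is $\CalI_{j+1}\to\CalI_j$, pull the second tower back along it. By E2 this gives a tower from a new system $\CalE'$ to $\CalI_{j+1}$, together with an extension $\CalE'\to\CalE$ of fibre dimension at most $k$. Place this extension on top of the first tower. All of these maps respect the splittings.

\step{Step 2}
Take $j=s$. Preimages of open dense sets under submersions are open and dense. So we can move the base point of $\CalE$ slightly to make its image in every system of both towers regular. This does not change the Vessiot algebras of $\CalI_0$ and $\CalI_s$.

Now restrict every system to the leaf of $\Lie(D)$ through its base point. By E3 we obtain two towers of bracket generating systems with the same top, and with bottoms $\CalI_0$ and $\CalI_s$.

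\step{Step 3}
Apply Theorem \ref{main} to each tower, starting from the bottom. Every system in it is Darboux integrable. By Theorem \ref{count}{\bf[i]}, each map induces a homomorphism of Vessiot algebras with $n+c\le k$. By Lemma \ref{core}, the cores attached to $\CalI_0$ and to $\CalI_s$ are both isomorphic to the core attached to the top system.
\end{proof}

\begin{proof}[Proof of Theorem C, part {\bf[ii]}]
Write $\CalI=(\CalK_1+\CalK_2)/\lieg$, and choose a chain $\lieg=\lieg_0\supset\dots\supset\lieg_s=\lier=\lier_k(\lieg)$ with codimensions at most $k$. The maps
\[
(\CalK_1+\CalK_2)/\lieg_{j+1}\to(\CalK_1+\CalK_2)/\lieg_j
\]
are integrable extensions with fibre dimension at most $k$.

Next choose a complete flag $0=\mathfrak z_0\subset\dots\subset\mathfrak z_t$ in the centre of $\lier$. The systems $(\CalK_1/\mathfrak z_j+\CalK_2/\mathfrak z_j)/(\lier/\mathfrak z_j)$ are related by integrable extensions with one-dimensional fibres, by Theorems \ref{main} and \ref{count}. The last of them has Vessiot algebra $\liec_k(\lieg)$. Each of these extensions is a B\"acklund transformation in which one projection is the identity.

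By {\bf[i]}, any Vessiot algebra $\lieg'$ in the class of $\CalI$ has $\liec_k(\lieg)$ as a subquotient. So $\dim\lieg'\ge\dim\liec_k(\lieg)$, with equality only if the two are isomorphic.
\end{proof}

\begin{Example}
The core carries more information than the Levi factor. The algebra $\mathfrak{so}(3)\ltimes\R^3$ has trivial centre. It has no subalgebra of codimension one, because $\mathfrak{so}(3)$ has none and $\R^3$ has no invariant plane. So it is its own $1$-core, and a system with this Vessiot algebra is not $1$-equivalent to \eqref{so3}.
\end{Example}

\subsection{Solvable Vessiot Algebras}

\begin{proof}[Proof of Theorem C, part {\bf[iv]}]
Let $\dim\lieg\ge2$. We first choose a subalgebra $\lieh$ of codimension one and a line $\liea$ with $[\lieh,\liea]\subset\liea$. If $\dim\lieg=2$, let $\liea$ be a one-dimensional ideal and $\lieh$ a complement.

If $\dim\lieg\ge3$, we arrange that $\liea\subset\lieh$. By Lie's theorem the complexified adjoint representation has a common eigenvector $z$, with weight $\lambda$, and we may assume $\operatorname{Re}z\ne0$. Let $\liea$ be spanned by $\operatorname{Re}z$. If $\lambda$ is real, then $\liea$ is an ideal, and we let $\lieh$ be the preimage of an ideal of codimension one in $\lieg/\liea$. Otherwise let $\lieh=\ker\operatorname{Im}\lambda$. This contains $[\lieg,\lieg]$, which contains $\liea$ because $\lambda\ne0$.

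Now $\liel=\lieh_\diag+(\liea\oplus0)$ is a subalgebra of $\lieg\oplus\lieg$ with $\dim\liel=\dim\lieg$ and $\liel\cap\lieg_\diag=\lieh_\diag$. Since $\lieg\oplus\lieg$ acts freely and transversely,
\[
(\CalK_1+\CalK_2)/\lieg\longleftarrow(\CalK_1+\CalK_2)/\lieh\longrightarrow(\CalK_1+\CalK_2)/\liel
\]
is a B\"acklund transformation whose fibres are one-dimensional and transverse.

If $\dim\lieg\ge3$, the system on the right is $(\CalK_1/\liea+\CalK_2/\liea)/(\lieh/\liea)$, with a solvable Vessiot algebra of dimension $\dim\lieg-2$. If $\dim\lieg=2$, it is $(\CalK_1/\liea+\CalK_2)/\lieh$, with Vessiot algebra of dimension one. The result follows by induction.
\end{proof}

\section{Hyperbolic Systems}

\subsection{Prolongation}
The two-dimensional integral elements of a hyperbolic system are the sums $\ell_1\oplus\ell_2$ of lines $\ell_a\subset D_a$. So the prolongation $\CalI^{[1]}$ lives on $\tau\colon M^{[1]}=\mathbf P(D_1)\times_M\mathbf P(D_2)\to M$, and $D^{[1]}=\tau_*^{-1}(\ell_1\oplus\ell_2)$.

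Let $\omega^a,\pi^a$ be 1-forms which give a basis of $D_a^*$ and vanish on the other summand. The prolongation adds the forms $\vartheta^a=\pi^a-t_a\omega^a$, where $t_1,t_2$ are fibre coordinates. Modulo the 1-forms of $\CalI^{[1]}$, the old 1-forms are closed and
\[
d\vartheta^1\equiv-(dt_1+T_1\omega^2)\wedge\omega^1,\qquad d\vartheta^2\equiv-(dt_2+T_2\omega^1)\wedge\omega^2
\]
for some functions $T_a$. Thus $\CalI^{[1]}$ is hyperbolic \cite{BGH}, and $D_a^{[1]}$ contains $\partial_{t_a}$ and projects onto $\ell_a$. An integrable extension prolongs to an integrable extension with the same fibre dimension \cite[Appendix A]{AF}.

The next lemma holds equally with the indices $1$ and $2$ interchanged. The construction in part {\bf[ii]} is classical.

\begin{Lemma}\label{hyp}
Let $\CalI$ be hyperbolic.
\itm{i} If $\CalI$ is bracket generating, then so is $\CalI^{[1]}$.
\itm{ii} Let $f,g$ be first integrals of $D_1$ whose differentials are independent on $D_2$. Where $df|_{\ell_2}\ne0$, define $h$ by $dg=h\,df$ on $\ell_2$. Then $h$ is a first integral of $D_1^{[1]}$ with $\partial_{t_2}h\ne0$, and $df,dh$ are independent on $D_2^{[1]}$.
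\itm{iii} On an open dense set, $\corank F_1^{[1]}\le\corank F_1+1$.
\itm{iv} If $\CalI$ is bracket generating and $F_1$ has constant corank at least two, then $F_1\cap D_2=0$ on an open dense set.
\end{Lemma}

\begin{proof}
{\bf[i]} Brackets with $\partial_{t_1}$ and $\partial_{t_2}$ show that $\Lie(D^{[1]})$ contains $\tau_*^{-1}D$.

{\bf[ii]} The form $dg-h\,df$ vanishes on $D^{[1]}$, so $dh\wedge df\in\CalI^{[1]}$. Evaluate this on $X\in D_1^{[1]}$ and on $Y\in D_2^{[1]}$ with $df(Y)\ne0$. Since $df(X)=0$, we get $dh(X)=0$. The function $h$ is an affine coordinate on $\mathbf P(D_2)$, which gives the other assertions.

{\bf[iii]} The field $\partial_{t_2}$ preserves $D_1^{[1]}+\R\partial_{t_2}=\tau_*^{-1}\ell_1$. By Lemma \ref{desc}, $F_1^{[1]}+\R\partial_{t_2}$ is involutive on an open dense set. It contains $\ker\tau_*$, so it is locally the preimage of an involutive distribution on $M$. That distribution contains an open set of lines $\ell_1$, hence $D_1$, hence $F_1$. Therefore $\rank F_1^{[1]}+1\ge\rank F_1+2$.

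{\bf[iv]} Otherwise there is an open set on which $F_1+D_2$ has constant rank at most $\rank F_1+1$. By Lemma \ref{desc} it is involutive there. It contains $D$ and has positive corank, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem D, part {\bf[i]}]
Since $F_1\cap D_2=0$ on $M$, there are two first integrals of $D_1$ which are independent on $D_2$. Pull them back to $N$ and apply Lemma \ref{hyp}{\bf[ii]} $k'$ times, interchanging $f$ and $g$ where necessary. Near every point of $N^{[k']}$ we obtain $k'+2$ independent first integrals of $D_1(\CalB^{[k']})$. Hence
\[
\rank F_1(\CalB^{[k']})\le\dim N^{[k']}-k'-2=\dim M'^{[k']}-2 .
\]
By \eqref{lift}, $F_1(\CalI'^{[k']})$ has corank at least two, and the same is true of $F_2$. Lemma \ref{hyp}{\bf[i]} and {\bf[iv]} give $F_1\cap D_2=F_2\cap D_1=0$ on an open dense set of regular points. There $F_1+F_2$ is the whole tangent space, by Lemma \ref{frames}{\bf[i]}.
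\end{proof}

Taking $\bfp$ to be the identity gives a converse, for hyperbolic systems, to \cite[Theorem B]{AF}: if an extension with fibre dimension $k'$ of a bracket generating system is Darboux integrable, then so is the $k'$-th prolongation of the base at generic points. The prolongation cannot be omitted. The Monge--Amp\`ere system of Liouville's equation is linked to $\CalW$ with $k'=1$ and is not itself Darboux integrable \cite{CI}.

\subsection{Chains to the Wave Equation}

The standard system of a second order scalar hyperbolic equation, on a 7-manifold, is bracket generating, and each of its characteristic systems has at most three independent first integrals \cite{GK}. Theorem D{\bf[ii]} is therefore a special case of the following.

\begin{Theorem}
Let $\CalI$ be a bracket generating hyperbolic system for which $F_1$ and $F_2$ have corank at most three at regular points. Suppose $\CalI^{[j]}$ is Darboux integrable with Vessiot algebra $\lieg$. Near each point of an open dense set, $\CalI^{[j]}$ is $k$-equivalent to $\CalW$ if and only if $\liec_k(\lieg)=0$.
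\end{Theorem}

\begin{proof}
Necessity follows from Theorem C{\bf[i]}. For sufficiency, write $\CalI^{[j]}=(\CalK_1+\CalK_2)/\lieg$ and choose a chain of subalgebras from $\lieg$ to $0$ with codimensions at most $k$. Used diagonally, it joins $\CalI^{[j]}$ to $\CalK_1+\CalK_2$. Used on one summand at a time, it joins $\CalK_1+\CalK_2$ to $\CalK_1/\lieg+\CalK_2/\lieg$.

We claim that near a generic point $\CalK_a/\lieg$ is the contact system on a jet space $J^m=J^m(\R,\R)$. Here $J^0=\R^2$ carries the ideal generated by an area form. Take $a=2$. Then $M_2/\lieg$ is the leaf space of $F_1^{[j]}$, with the distribution obtained by projecting $D_2^{[j]}$. This distribution determines the EDS, because $\Omega_2=\Lambda^2D_2^*$.

Let $i\le j$ be the first level at which $F_1^{[i]}$ has corank at least two. By hypothesis if $i=0$, and by Lemma \ref{hyp}{\bf[iii]} otherwise, that corank is two or three. By Lemma \ref{hyp}{\bf[i]}, {\bf[iv]} and Lemma \ref{desc}, $D_2^{[i]}$ projects to a bracket generating distribution of rank two on the leaf space. So the leaf space is $J^0$ or, at generic points and by the Pfaff--Darboux theorem, $J^1$.

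Suppose that at some level the leaf space is $J^m$, with contact coordinates $f,g_0,\dots,g_m$. At the next level Lemma \ref{hyp}{\bf[ii]} gives a new first integral $g_{m+1}$ with $dg_m=g_{m+1}\,df$ on $D$, and Lemma \ref{hyp}{\bf[iii]} shows that there are no others. The new leaf space is therefore $J^{m+1}$, and the claim follows by induction.

Finally, the maps $J^m\to J^{m-1}$ which forget $g_0$, and the map $\CalW\to J^0+J^0$ which forgets $u$, are integrable extensions with one-dimensional fibres. They complete the chain.
\end{proof}

\end{document}
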